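\documentclass[reqno, 10pt, a4paper]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand\F{\mathbb{F}}
\newcommand\Fq{\F_q}
\newcommand\PP{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}

\begin{document}

\title{A short construction of hyperelliptic curves with many rational points
over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler proved that for every
$g\ge2$ and every prime power $q$, some hyperelliptic curve of genus $g$ over
$\Fq$ has more than $1+q+4\sqrt q-32$ rational points, with better constants
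when $q$ is small or even. We give a simpler proof of their theorem, better
constants included. It replaces their towers of curves by one average over the
pullbacks of a genus-$2$ curve along the maps $x\mapsto cx^{n-1}(x+1)$. It
needs no isogeny volcanoes and no computer search, and it lowers the constant
$32$ to~$9$.
\end{abstract}

\maketitle

\section{Introduction}

Write $N_q(g)$ for the largest number of rational points on a
curve\footnote{Curves are smooth, projective and geometrically irreducible. An
affine equation stands for its smooth projective model.} of genus $g$
over~$\Fq$. The Hasse--Weil bound says that $N_q(g)\le 1+q+2g\sqrt q$, and by
work of Deuring~\cite{Deuring} and Serre~\cite{Serre} it is sharp up to a
bounded error when $g\le 2$. In response to a question of Serre, Bergstr\"om,
Howe, Lorenzo Garc\'ia and Ritzenthaler~\cite{BHLR} gave three lower bounds for
general~$g$. The first is an asymptotic consequence of Katz--Sarnak
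equidistribution, and we do not revisit it. The second comes from moments of
traces of Frobenius. The third, \cite[Theorem~4.1]{BHLR}, improves on the second
and is our subject. It states that for all $g\ge2$ and all $q$ there is a
hyperelliptic curve of genus $g$ over $\Fq$ with more than
$1+q+4\sqrt q-\kappa$ rational points. Here $\kappa=5$ for odd $q<512$ and for
even $q\le 8$, while $\kappa=32$ for the other odd $q$ and $\kappa=12$ for the
other even~$q$.

The proof in~\cite{BHLR}, the only one we know of, is an induction on the binary
digits of~$g$. A double cover takes genus $g$ to genus $2g+1$, which is easy, or
to genus $2g$, which is delicate because the cover must have enough rational
Weierstrass points for the induction to continue. Starting curves are needed in
genus $2$ and in genus~$3$. For odd $q>512$ they come from an analysis of
$2$-isogeny volcanoes, and for each odd $q<512$ they come from a computer
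search.

In Section~\ref{sec:main} we reach every even genus in one step. We take a
genus-$2$ curve branched over $0$ and $\infty$ and pull it back along
$x\mapsto cx^{n-1}(x+1)$. All critical points of this map are rational, and this
lets us arrange that the pullback has genus exactly $2n$ for every
$c\in\Fq^\times$, with at most one exception in characteristic~$2$. As $c$
varies, $cx^{n-1}(x+1)$ runs through $\Fq^\times$ for each $x\ne0,-1$, so the
average number of points can be read off at once. One further double cover gives
every odd genus. We are left with a single starting curve to construct, and we
get it from the theorem of Deuring and Waterhouse and a character sum identity.
Three fields, $\F_3$, $\F_{23}$ and $\F_{243}$, are treated separately, by two
equations that can be checked by hand.

\subsection*{Acknowledgement of sources}
From~\cite{BHLR} we take the plan of covering a genus-$2$ curve that has split
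Jacobian and rational Weierstrass points, the idea of averaging over a family of
covers (of degree $2$ there), and the curves for $q=2,4,8$. The double covers of
Lemma~\ref{L:double} also appear there, and the twisting argument behind them is
that of~\cite{EHKPWZ}. Gluing two elliptic curves along their $2$-torsion goes
back to Legendre and Jacobi; see~\cite{HLP}. Pullbacks of a fixed hyperelliptic
curve were used for a different purpose by Li~\cite{Li}, and the polynomials we
pull back along are, up to a change of variable, among those of
Belyi~\cite{Belyi}. Our contribution is their use in Lemmas~\ref{L:pullodd}
and~\ref{L:pulleven}, together with the choice of starting curves.

\section{Lower bounds from pullbacks}
\label{sec:main}

Set $\kappa_q=5$ if $q\le8$, or if $q$ is odd and is a prime, a square, or less
than~$512$. Set $\kappa_q=9$ for all other prime powers~$q$.

\begin{theorem}
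\label{T:main}
For every integer $g\ge2$ and every prime power $q$, there is a hyperelliptic
curve $C/\Fq$ of genus $g$ with
\[
\#C(\Fq)>1+q+4\sqrt q-\kappa_q\,.
\]
\end{theorem}

\begin{remark}
For every $q$, the constant $\kappa_q$ is at most the constant $\kappa$ quoted
in the introduction, so Theorem~\ref{T:main} contains \cite[Theorem~4.1]{BHLR}.
It also contains the bound $1+q+1.71\sqrt q$ obtained in~\cite{BHLR} from
moments, because $4\sqrt q-\kappa_q>1.71\sqrt q$ for $q\ge11$.
\end{remark}

Throughout, $p$ is the characteristic of $\Fq$, and we write
\[
e(C)=\#C(\Fq)-q-1\,.
\]
Replacing a double cover of $\PP^1$ by its quadratic twist changes the sign of
$e$ and keeps the branch points. For $n\ge2$ we will use the polynomial
\begin{equation}
\label{EQ:phi}
\varphi(x)=x^{n-1}(x+1),
\qquad\text{with}\qquad
\varphi'(x)=x^{n-2}(nx+n-1)\,.
\end{equation}
Since $p$ cannot divide both $n$ and $n-1$, the derivative is nonzero, and all
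of its roots lie in~$\F_p$.

Section~\ref{SS:prelim} states the theorem on elliptic curves that we rely on
and reduces odd genus to even genus. In each of Sections~\ref{SS:odd}
and~\ref{SS:even} we prove a pullback lemma and then construct a genus-$2$ curve
to which it applies.

\subsection{Elliptic curves and double covers}
\label{SS:prelim}

Let $h(\Delta)\ge1$ denote the class number of the imaginary quadratic order of
discriminant~$\Delta$. It counts the classes of primitive positive definite
binary quadratic forms of that discriminant.

\begin{theorem}[Deuring, Waterhouse
{\cite[Theorems~4.1, 4.2, 4.5]{Waterhouse}}; see also {\cite[\S4]{Schoof}}]
\label{T:DW}
Let $t$ be an integer prime to $p$ with $t^2<4q$. Up to $\Fq$-isomorphism, there
are exactly $h(t^2-4q)$ elliptic curves $E/\Fq$ with $e(E)=t$ and
$\End E=\Z[\pi]$, where $\pi$ is the Frobenius endomorphism. These curves are
ordinary, and $\Z[\pi]$ has discriminant $t^2-4q$.
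\end{theorem}

\begin{lemma}
\label{L:double}
Let $D/\Fq$ be a hyperelliptic curve of genus $g\ge2$ with $e(D)>0$. If $q$ is
odd, suppose that $D$ has exactly two rational Weierstrass points. If $q$ is
even, suppose that $D$ is given by $y^2+y=F(x)$, where $F$ has a simple pole at
$x=1$. Then there are hyperelliptic curves of genus $2g-1$ and of genus $2g+1$
over $\Fq$ with at least $\#D(\Fq)$ rational points.
\end{lemma}

\begin{proof}
View $D$ as a double cover of the $x$-line, and let $v\in\Fq(x)$ have
degree~$1$. Define $B\to D$ by adjoining $w$, where $w^2=v$ if $q$ is odd and
$w^2+w=v$ if $q$ is even. The field $\Fq(x,w)=\Fq(w)$ has genus $0$, so it
differs from the function field of $D$ even after extension of constants. Thus
$B$ is a curve, and it is a double cover of the $w$-line.

Multiplying $v$ by a nonsquare, or adding to it a constant of absolute trace $1$
when $q$ is even, gives the quadratic twist $B'\to D$. A rational point of $D$
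either ramifies in both covers or splits in exactly one, so
$\#B(\Fq)+\#B'(\Fq)=2\#D(\Fq)$. By the Hurwitz formula both curves have genus
$2g-1+R/2$, where $R$ is the degree of the different of $B\to D$. It remains to
achieve $R=0$ and $R=4$.

Let $q$ be odd. If the zero and the pole of $v$ are the two rational branch
points of $D$, then $R=0$. If they are two other points of $\PP^1(\Fq)$, then
$R=4$.

Let $q$ be even. If $v$ is the polar part of $F$ at $x=1$, then $R=0$: the cover
can ramify only above $x=1$, and it is also generated by $w+y$, where
$(w+y)^2+(w+y)=F+v$ is regular at $x=1$. Finally, since $e(D)>0$, some point of
$\PP^1(\Fq)$ is not a branch point of~$D$. If $v$ has its pole there, then it
has two simple poles on $D$, and $R=4$.
\end{proof}

\subsection{Odd characteristic}
\label{SS:odd}

In this section $q$ is odd and $\chi$ is the quadratic character of $\Fq$, with
$\chi(0)=0$. We call a hyperelliptic curve \emph{good} if it has exactly two
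rational Weierstrass points.

\begin{lemma}
\label{L:pullodd}
Let $C/\Fq$ be a good curve of genus~$2$. For every $n\ge1$ there is a good
curve $D/\Fq$ of genus $2n$ with $e(D)\ge e(C)$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Write $C$ as $y^2=zf(z)$, where $f$ is a separable
quartic with no root in~$\Fq$. For $c\in\Fq^\times$ consider the curve
\[
D_c\colon\quad y^2=c\varphi(x)\,f(c\varphi(x))\,.
\]
If $\alpha$ is a root of $f$, then $c\varphi-\alpha$ has no root in~$\Fq$. It
therefore has no root in common with $\varphi'$, so its $n$ roots are distinct.
Hence $D_c$ is branched over $4n$ irrational points, over $x=-1$, and over
exactly one of $0$ and $\infty$, where the right-hand side has orders $n-1$
and~$-5n$. So $D_c$ is good and has genus~$2n$.

Above the other one of $0$ and $\infty$ there are $1+\chi(c\gamma)$ rational
points, where $\gamma$ is the constant coefficient of $f$ if $n$ is odd and the
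leading coefficient if $n$ is even. Thus
\[
e(C)=\sum_{z\in\Fq^\times}\chi(zf(z))\,,\qquad
e(D_c)=\chi(c\gamma)+\sum_{x\in\Fq\setminus\{0,-1\}}
        \chi\bigl(c\varphi(x)f(c\varphi(x))\bigr)\,.
\]
Each of these is a sum of $q-1$ terms $\pm1$, so each is even and at most $q-1$.
For fixed $x\ne0,-1$, the element $c\varphi(x)$ runs through $\Fq^\times$ as $c$
does. Therefore
\[
\sum_{c\in\Fq^\times}e(D_c)=(q-2)\,e(C)\ge(q-1)\bigl(e(C)-1\bigr)\,.
\]
Some $c$ has $e(D_c)\ge e(C)-1$, and by parity $e(D_c)\ge e(C)$.
\end{proof}

We now look for a good curve of genus~$2$. Fix a nonsquare $\delta\in\Fq$, and
for $r\in\Fq$ consider the elliptic curve
\[
E_r\colon\quad y^2=(u-r)(u^2-\delta)\,.
\]

\begin{lemma}
\label{L:glue}
If $r_1,r_2\in\Fq$ are distinct, there is a good curve $C/\Fq$ of genus $2$ with
$e(C)=\lvert e(E_{r_1})+e(E_{r_2})\rvert$.
\end{lemma}

\begin{proof}
Put $\rho=(r_1-r_2)/4$ and $u(z)=z+\rho^2/z+(r_1+r_2)/2$, so that
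\begin{equation}
\label{EQ:u}
u(z)-r_1=(z-\rho)^2/z\,,\qquad u(z)-r_2=(z+\rho)^2/z\,.
\end{equation}
The degree-$2$ map $u$ is branched only over $r_1$ and $r_2$, so $u(z)^2-\delta$
has four simple zeros, none of them rational. Hence
$C\colon y^2=z\,(u(z)^2-\delta)$ is a good curve of genus $2$, with rational
branch points $0$ and~$\infty$. We claim that for all $a\in\Fq$,
\[
\sum_{z\in\Fq^\times,\ u(z)=a}\chi(z)=\chi(a-r_1)+\chi(a-r_2)\,.
\]
For $a=r_1$ or $r_2$ the only solution is $z=\rho$ or $-\rho$, respectively, and
the claim is clear. Otherwise $u(z)=a$ is a quadratic equation with nonzero
discriminant $(a-r_1)(a-r_2)$. If this is a nonsquare, both sides vanish. If it
is a square, there are two solutions, and each has
$\chi(z)=\chi(a-r_1)=\chi(a-r_2)$ by~\eqref{EQ:u}.

Multiplying by $\chi(a^2-\delta)$ and summing over $a$ gives
$e(C)=e(E_{r_1})+e(E_{r_2})$. If this is negative, we replace $C$ by its
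quadratic twist.
\end{proof}

The next lemma is a special case of a theorem of Landau
\cite[Theorem~2.18]{Cox}.

\begin{lemma}
\label{L:landau}
If $d>7$ and $d\equiv2$ or $3\bmod4$, then $h(-4d)\ge2$.
\end{lemma}

\begin{proof}
Take $(a,b)=(2,0)$, $(4,1)$, $(8,1)$ or $(8,3)$ according as $d$ is $2\bmod4$,
$3\bmod8$, $7\bmod16$ or $15\bmod16$. Then $(b^2+d)/a$ is an odd integer, so
$\bigl((aX+bY)^2+dY^2\bigr)/a$ is a primitive form of discriminant~$-4d$. Unlike
$X^2+dY^2$, it does not represent $1$, because $1<a<d$.
\end{proof}

\begin{lemma}
\label{L:baseodd}
There is a good curve $C/\Fq$ of genus $2$ with $e(C)>4\sqrt q-\kappa_q$.
\end{lemma}

\begin{proof}
Suppose first that $q\notin\{3,23,243\}$. Let $s_0$ be the largest integer with
$s_0^2<q-1$. Since $q\ge5$, we have $s_0\ge\sqrt{q-1}-1>\sqrt q-5/4$. Let
$s=s_0$ if $p\nmid s_0$, and let $s=s_0-1$ otherwise. If $\kappa_q=5$ then
$s=s_0$. Indeed, $0<s_0<p$ when $q$ is prime, $s_0=\sqrt q-1$ when $q$ is a
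square, and $s_0=5,11,18$ when $q=27,125,343$. So in all cases $p\nmid s$ and
\begin{equation}
\label{EQ:s}
4s>4\sqrt q-\kappa_q\,.
\end{equation}

Put $d=q-s^2\ge2$. Theorem~\ref{T:DW} gives $h(-4d)$ curves $E$ with $e(E)=2s$
and $\End E=\Z[\pi]\cong\Z[\sqrt{-d}]$. Each has an even number of rational
points. Its $2$-torsion is not all rational, since otherwise $(\pi-1)/2$ would
be an endomorphism. So the cubic defining $E$ has exactly one rational root, and
an affine change of variable shows that $E$ is some $E_r$ or the quadratic twist
of some~$E_r$. Note also that the substitution $u\mapsto-u$ identifies $E_{-r}$
with the twist of $E_r$ by~$-1$.

\emph{The case $q\equiv1\bmod4$.} Here $r\ne0$, because $E_0$ and its twist have
an automorphism of order $4$, while the only units of $\Z[\sqrt{-d}]$
are~$\pm1$. Since $e(E_r)=e(E_{-r})=\pm2s$, Lemma~\ref{L:glue} gives a good
curve with $e(C)=4s$, which suffices by~\eqref{EQ:s}.

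\emph{The case $q\equiv3\bmod4$.} Now the quadratic twist of $E_r$ is $E_{-r}$,
so each $E$ as above is itself isomorphic to some~$E_r$. We have $d\equiv2$ or
$3\bmod4$. If $d>7$, Lemma~\ref{L:landau} provides two nonisomorphic curves $E$,
hence two values of $r$, and Lemma~\ref{L:glue} again gives $e(C)=4s$.

If $d\le7$, then $d<3s/2+9/16$, which says that $s>\sqrt q-3/4$. This is clear
for $s\ge5$. For $s\le4$ we have $q\le23$, so $q=7,11,19$ and
$(s,d)=(2,3),(3,2),(4,3)$, and it holds there too. Let $s'\in\{s-1,s-2\}$ be the
largest integer below $s$ that is prime to~$p$. The argument above, applied to
$s$ and to $s'$, gives $r\ne r'$ with $e(E_r)=2s$ and $e(E_{r'})=2s'$. So
Lemma~\ref{L:glue} gives $e(C)=2s+2s'\ge4s-4>4\sqrt q-7$. If $\kappa_q=5$, then
$q$ is a prime or $27$ (for $q=343$ we have $d=19$), so $s'=s-1$ and
$e(C)=4s-2>4\sqrt q-5$.

\emph{The case $q=23$.} Take $y^2=F(z)$ with $F=z(z^2+z+1)(z^2-7z+1)$. The two
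quadratics have nonsquare discriminants $20$ and $22$, so the curve is good. We
have $\chi(F(1/z))=\chi(F(z))$, and the following table covers $\F_{23}^\times$
up to inversion.
\[
\begin{array}{c|cccccc}
z     & 1 & 2 & 3 & 4 & 5 & 7\\ \hline
F(z)  & 8 & 12& 8 & 19& 8 & 8\\
F(-z) & 14& 1 & 16& 6 & 12& 9
\end{array}
\]
The only nonsquare values are $14$ and $19$. So $\chi(F(z))=-1$ exactly for
$z=-1$, $4$ and $1/4$, and $e(C)=19-3=16>4\sqrt{23}-5$.

\emph{The cases $q=3$ and $q=243$.} Take $y^2=z(z^4-z-1)$ over~$\F_3$. With
$i^2=-1$, the right-hand side takes the values $-1,-1,1,1-i,-1$ at
$z=1,-1,i,1+i,-1-i$, and these $z$ cover $\F_9^\times$ up to conjugation. So the
quartic is irreducible over $\F_3$, and the curve is good over $\F_3$ and
over~$\F_{3^5}$. Of the values listed only $1-i$ is a nonsquare in $\F_9$, so
the curve has $2$ points over $\F_3$ and $14$ over~$\F_9$. Its quadratic twist
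over $\F_3$ has $e=2>4\sqrt3-5$. The two counts show that the characteristic
polynomial of Frobenius is $T^4-2T^3+4T^2-6T+9$, and the first five power sums
of its roots are $2,-4,2,-4,-58$. So over $\F_{243}$ we have
$e=58>4\sqrt{243}-5$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}} for odd $q$]
For every $n\ge1$, Lemmas~\ref{L:baseodd} and~\ref{L:pullodd} give a good curve
$D$ of genus $2n$ with $e(D)>4\sqrt q-\kappa_q>0$. Lemma~\ref{L:double} then
gives the genera $4n-1$ and $4n+1$. Every $g\ge2$ has one of these forms.
\end{proof}

\subsection{Characteristic \texorpdfstring{$2$}{2}}
\label{SS:even}

In this section $q$ is even. Let $\psi(a)=(-1)^{\Tr a}$, where $\Tr$ is the
trace from $\Fq$ to $\F_2$, and put $\psi(\infty)=0$. We recall the standard
description of Artin--Schreier covers \cite[Prop.~3.7.8]{Stichtenoth}. Let
$F\in\Fq(x)$ be nonconstant, and suppose that each geometric pole $P$ of $F$ can
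be turned into a pole of odd order $d_P$ by adding a function of the form
$G^2+G$. Then $D\colon y^2+y=F(x)$ is branched exactly over the poles of $F$,
and its genus $g$ and number of points are given by
\begin{equation}
\label{EQ:AS}
2g+2=\sum_P(d_P+1)\,,\qquad e(D)=\sum_{x\in\PP^1(\Fq)}\psi(F(x))\,.
\end{equation}
Our starting curves will be the genus-$2$ curves
\begin{equation}
\label{EQ:shape}
y^2+y=f(z)\,,\qquad
\text{where $f$ has simple poles at $0$, $1$, $\infty$ and no other poles.}
\end{equation}

\begin{lemma}
\label{L:pulleven}
Let $q>2$ and let $C/\Fq$ have the form~\eqref{EQ:shape}. For every $n\ge1$
there is a curve $D\colon y^2+y=F(x)$ of genus $2n$ over $\Fq$ such that $F$ has
a simple pole at $x=1$ and $e(D)\ge e(C)-1$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. For $c\in\Fq^\times$ let $F_c(x)=f(c\varphi(x))$, and let
$D_c$ be the curve $y^2+y=F_c(x)$. By~\eqref{EQ:phi}, $\varphi'$ is a power
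of~$x$. So $F_c$ has $n+1$ simple poles, at $x=1$ and at the roots of
$c\varphi=1$. Its other poles are $0$ and $\infty$, of orders $n-1$ and~$n$.

Exactly one of these two orders is even; call it~$m$. Let $Az$ and $B/z$ be the
polar parts of $f$ at $\infty$ and~$0$. In the local parameter $\tau=1/x$ or
$\tau=x$ at the pole of order $m$, we have
\[
F_c=\gamma\,(\tau^{-m}+\tau^{-m+1}+\cdots)\,,
\]
with $\gamma=Ac$ or $\gamma=B/c$, respectively. Adding $G^2+G$ with
$G=\sqrt\gamma\,\tau^{-m/2}$ leaves a pole of order exactly $m-1$, unless $m=2$
and $\gamma=1$. Let $c_0$ be the unique $c$ with $\gamma=1$. For $c\ne c_0$ we
get $d_0+d_\infty=2n-2$, so \eqref{EQ:AS} gives $2g+2=2(n+1)+2n$. Thus $D_c$ has
genus $2n$, and $e(D_c)$ equals
\[
U(c)=\sum_{x\in\Fq\setminus\{0,1\}}\psi\bigl(f(c\varphi(x))\bigr)\,.
\]
As before, the sum of $U(c)$ over all $c\in\Fq^\times$ is $(q-2)\,e(C)$. Since
$U(c_0)\le q-2$, the other $q-2$ terms have average at least $e(C)-1$.
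\end{proof}

The curve in the next lemma is a variant of the one in \cite[Lemma~4.14]{BHLR}.
The link between Kloosterman sums and elliptic curves that we use is the one
exploited by Lachaud and Wolfmann~\cite{LW}.

\begin{lemma}
\label{L:baseeven}
If $q>2$, there is a curve $C/\Fq$ of the form~\eqref{EQ:shape} with
$e(C)>4\sqrt q-8$.
\end{lemma}

\begin{proof}
For $a\in\Fq^\times$ put $K(a)=\sum_{u\in\Fq^\times}\psi(au+1/u)$. Since $\psi$
is invariant under squaring, $K(a^2)=K(a)$. An ordinary elliptic curve $E/\Fq$
has an equation $y^2+xy=x^3+bx^2+a$ with $a\ne0$, and then
\[
e(E)=\sum_{x\in\Fq^\times}\psi(x+b+a/x^2)
    =\psi(b)\sum_{x\in\Fq^\times}\psi(x^2+a/x^2)=\pm K(a)\,.
\]
So by Theorem~\ref{T:DW}, both odd integers between $2\sqrt q-4$ and $2\sqrt q$
are values of~$\lvert K\rvert$. We can therefore choose $a\ne0,1$ with
$\lvert K(a)\rvert>2\sqrt q-4$.

Put $u(z)=(z^2+z)/(a^2+a)$ and let $C$ be the curve $y^2+y=au(z)+1/u(z)$. With
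$\lambda=1/(a+1)\notin\F_2$, replacing $y$ by $y+\sqrt\lambda\,z$ turns the
right-hand side into $(\lambda+\sqrt\lambda)z+1/u(z)$. So $C$ has the
form~\eqref{EQ:shape}. Each $u\in\Fq^\times$ has $1+\psi((a^2+a)u)$ rational
preimages $z$, so
\[
e(C)=\sum_{u\in\Fq^\times}\bigl(1+\psi((a^2+a)u)\bigr)\,\psi(au+1/u)
    =K(a)+K(a^2)=2K(a)\,.
\]
Either $C$ or its quadratic twist has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}} for even $q$]
Let $q>8$. For every $n\ge1$, Lemmas~\ref{L:baseeven} and~\ref{L:pulleven} give
a hyperelliptic curve $D$ of genus $2n$ with $e(D)>4\sqrt q-9>0$.
Lemma~\ref{L:double} applies to $D$ and gives the genera $4n\pm1$.

For $q\le8$ we use the curves of~\cite{BHLR}. It is enough to find a polynomial
$F$ of degree $2g+1$ all of whose values on $\Fq$ have trace $0$, for then
$y^2+y=F(x)$ has genus $g$ and $e=q>4\sqrt q-5$. If $2g\ge q$, take
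$F=x^{2g+1}+x^{2g+2-q}$, which vanishes on~$\Fq$. Only $q=8$ with $g=2,3$
remains. For $g=2$ take $F=x^5+x^3$, noting that $(x^5)^2=x^3$ on~$\F_8$. For
$g=3$ take $F=rx^7$, where $r\ne0$ has trace~$0$.
\end{proof}

\subsection{Remarks on finding the curves}

Once the genus-$2$ curve is known, a suitable $c$ in Lemma~\ref{L:pullodd}
or~\ref{L:pulleven} can be found by counting points on at most $q-1$ curves. For
odd genus, one more count decides between the two twists in
Lemma~\ref{L:double}. So at most $q$ point counts are needed, whatever the
genus, compared with the worst-case estimate $O(q\log g)$ for the towers
of~\cite{BHLR}.

\end{document}
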